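\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Crossover exponents of frustrated two-dimensional antiferromagnets to order $1/N^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the transition from a non-collinear antiferromagnet to a spin liquid with $N$-component bosonic spinons, the symmetry grows from $SU(N)\times U(1)$ to $O(2N)$. Two crossover exponents control this enlargement, and fix how fast the two spin stiffnesses and the two spin-wave velocities become equal. They have been known to order $1/N$ since 1994. We obtain both to order $1/N^2$, in every spacetime dimension $2<D<4$. The calculation reduces the four-spinon operators involved to known two-body energies and to three-body couplings, which we determine from the conformal algebra and a large-charge saddle point. The results are checked against expansions near $D=2$ and $D=4$, and are used to estimate the exponents of the triangular antiferromagnet.
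\end{abstract}
\maketitle

\section{Introduction}

An antiferromagnet with coplanar, non-collinear order has three spin-wave modes. One rotates the spins within their plane and two tilt the plane. The long-wavelength theory therefore contains two stiffnesses, $\rho_\parallel$ and $\rho_\perp$, and two velocities, $c_\parallel$ and $c_\perp$~\cite{DR}. No symmetry relates them: on the classical triangular lattice $\rho_\parallel/\rho_\perp=2$ and $c_\parallel/c_\perp=\sqrt2$. Strong quantum fluctuations can melt this order into a spin liquid with deconfined spinons~\cite{RS}.

The theory of that transition is due to Chubukov, Sachdev and Senthil (CSS)~\cite{CSS}. They found that with $N$-component spinons the critical point has $O(2N)$ symmetry and is Lorentz invariant, in accord with earlier work near two dimensions for the physical case $N=2$~\cite{ADJ}. Their scaling functions rest on the irrelevance of two anisotropy operators, whose crossover exponents they computed:
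\begin{equation}
\phi_1=1+\frac{32}{3\pi^2N},\qquad \phi_2=1+\frac{112}{15\pi^2N}.
\label{old}
\end{equation}
The second value also follows from the work of Lang and R\"uhl~\cite{LR}. The flow to this fixed point was studied further in Refs.~\cite{ALM,CS}.

The other exponents in the theory of CSS, $\nu$ and the dimension of the order parameter, are known to order $1/N^2$~\cite{Hen}. So are the dimensions of all operators bilinear in the spinons with leading twist, and of all symmetric tensors without gradients~\cite{DM,MSS}. The anisotropy operators belong to neither class, since they contain four fields and two gradients. Recently they have been renormalized to five loops near $D=4$~\cite{HHKR,HKR}. That work supplies the first few Taylor coefficients, in $4-D$, of each order in $1/N$, but does not determine any order at $D=3$. To our knowledge the large-$N$ expansion has remained at (\ref{old}).

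In this paper we compute the $1/N^2$ terms in closed form. We treat the operators as states of four interacting quanta on a sphere. To this order only two- and three-body forces act. Their matrix elements in the states we need can be found without evaluating new multi-loop diagrams.

Several of the tools are borrowed. Two-body Hamiltonians for anomalous dimensions were used in Refs.~\cite{KW,DKM}, and many-body Hamiltonians built from conformal data in Refs.~\cite{FFK,FFLMN}. The use of the symmetry algebra to constrain higher orders is familiar from gauge theory~\cite{Beisert}. The uniform large-charge saddle point is that of Refs.~\cite{AOR,GH}, and such saddle points are known to fix the highest powers of the charge in perturbation theory~\cite{BCMR,GH}. What we add is a sum rule for the relevant representation, the three-body couplings of quanta with angular momentum, and the resulting exponents.

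We define the exponents and state the results in the rest of this section. Section~\ref{ham} sets up the Hamiltonian and derives the sum rule, Section~\ref{desc} imposes conformal symmetry, and Section~\ref{three} computes the three-body couplings. Checks are collected in Section~\ref{checks}, and the case $N=2$ is considered in Section~\ref{applic}. The appendices contain the published input and some technical details.

\subsection{Anisotropy operators}

The spinon field $z$ has $N$ complex components, $z^\dagger z=N$, and action~\cite{CSS}
\begin{equation}
{\cal S}=\int d^2x\,d\tau\sum_\mu\frac1{g_\mu}\left[|\partial_\mu z|^2+\frac{\gamma_\mu}{N}\left({\rm Im}\,z^\dagger\partial_\mu z\right)^2\right].
\end{equation}
As in Ref.~\cite{CSS}, $Z_2$ vortices are assumed to remain gapped. At $\gamma_\mu=0$ this is the $O(M)$ model for a real field $\varphi_a$, with
\begin{equation}
M=2N .
\end{equation}
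The $\gamma_\mu$ term is the square of a current. Apart from a singlet piece, which only shifts the critical coupling and the mean velocity, it has the form
\begin{equation}
W_{abcd}\,(\varphi_a\partial_\mu\varphi_b)(\varphi_c\partial_\nu\varphi_d),
\label{op}
\end{equation}
with $W$ a traceless tensor of Young diagram $(2,2)$. The trace over $\mu,\nu$ has dimension $D+\phi_1$, and the spin-2 part has dimension $D+\phi_2$. On the ordered side, with $\xi_J$ the Josephson length,
\begin{equation}
\frac{\rho_\parallel-\rho_\perp}{\rho_\perp}\simeq{\cal A}_1\xi_J^{-\phi_1}+{\cal A}_2\xi_J^{-\phi_2},\qquad
\frac{c_\parallel-c_\perp}{c_\perp}\simeq\frac32{\cal A}_2\xi_J^{-\phi_2},
\label{cross}
\end{equation}
where ${\cal A}_{1,2}$ are non-universal. Our labels are those of Section II of Ref.~\cite{CSS}.

\subsection{Results}

Let $\delta=D/2-1$, so that $\Delta_\varphi=\delta+\eta/2$. The field $\sigma$ that imposes the constraint has dimension $2+\theta=D-1/\nu$. The non-singlet bilinear of spin $\ell$ has dimension $2\Delta_\varphi+\ell+v_\ell$, which defines the pair energies $v_\ell$. Current conservation gives $v_1=-\eta$, and we write $\Delta_T=2\Delta_\varphi+v_0$. All these quantities are known to the order we need, and are listed in Appendix~\ref{input}. We also use
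\begin{equation}
v=\frac{4\,\Gamma(2\delta)\sin\pi\delta}{\pi\delta\,\Gamma(\delta)^2M},\qquad
r=\frac32\delta^2\left[\psi'(\delta)-\psi'(1)\right]-1,
\label{vr}
\end{equation}
where $v$ is the leading term of $v_0$.

We will show that, with errors of order $1/M^3$,
\begin{align}
\phi_1&=2\delta+3v_0-\eta+\frac{\theta\eta}{\delta}+F_1v^2,\label{phi1}\\
\phi_2&=2\delta+3v_0-\eta+(v_2-v_0)\frac{\Delta_T+2}{2\Delta_T+2}+F_2v^2,\label{phi2}
\end{align}
where $F_2=F_1+4C_2-2C_1$ and
\begin{align}
F_1&=\frac{4(2\delta-1)r}{\delta(\delta+1)}+\frac2\delta-\frac{6\delta^2}{(\delta+1)^3},\label{F1}\\
C_1&=-\frac{2r}{\delta(\delta+2)}+\frac{3\delta^3+8\delta^2+8\delta+4}{\delta(\delta+1)(\delta+2)^3},\label{C1}\\
C_2&=-\frac{4r}{(\delta+2)(2\delta+1)}+\frac{\delta(2\delta^2+5\delta+1)}{(\delta+1)^2(\delta+2)(2\delta+1)}.\label{C2}
\end{align}
At $D=3$ the constant $r$ drops out, $F_1=32/9$ and $F_2=312/125$, and
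\begin{equation}
\boxed{\begin{aligned}
\phi_1&=1+\frac{32}{3\pi^2N}+\frac{1280}{27\pi^4N^2}+{\cal O}(N^{-3}),\\
\phi_2&=1+\frac{112}{15\pi^2N}+\frac{147328}{3375\pi^4N^2}+{\cal O}(N^{-3}).
\end{aligned}}
\label{main}
\end{equation}
The derivation holds order by order in $1/N$ and uses the conformal invariance of the fixed point. It covers the Young diagrams $(q-1,1)$ and $(q-2,2)$ for any number of fields $q$; the exponents are the case $q=4$.

\section{Effective Hamiltonian on the sphere}
\label{ham}

Scaling dimensions are the eigenvalues of the Hamiltonian ${\cal H}$ on the unit sphere $S^{D-1}$. At $M=\infty$, $\varphi$ creates quanta of angular momentum $\ell$ and energy $\delta+\ell$, and $\sigma$ creates singlet quanta whose lowest energy is 2. All other singlets have energy at least $2\delta+2$ and will not appear. For a state with $q$ quanta of $\varphi$, we call the energy in excess of $q\delta$ at $M=\infty$ its level.

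Consider operators made of $q$ different components of $z$, and no $z^\ast$. No two of these fields can be contracted. Each line runs unbroken through a diagram, and the lines interact only through $\sigma$, which does not see their flavor. We may thus label the lines $i=1,\dots,q$. The Young diagram of the orbital wavefunction under permutations is then the $O(M)$ Young diagram of the operator.

A connected diagram joining $k$ lines is of order $M^{1-k}$ or smaller. The counterterm matrix of these operators and their overlap matrix are both sums of products of such connected pieces. This factorization is inherited by products, inverses and square roots of the matrices. We can therefore orthonormalize the operators with the inverse square root of the overlap matrix and keep the linked-cluster form
\begin{equation}
{\cal H}=\sum_i{\cal H}_i+\sum_{i<j}{\cal H}_{ij}+\sum_{i<j<k}{\cal H}_{ijk}+{\cal O}(M^{-3}).
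\label{cluster}
\end{equation}
Here the $k$-line term is ${\cal O}(M^{1-k})$, is independent of $q$, and conserves the level of the lines on which it acts. The translation generator $P$ has the same form and raises the level by one. A $\sigma$ quantum counts as a further line, and creating one costs a factor $M^{-1/2}$.

\subsection{Levels zero and one}

The state $|0\rangle$ has all lines in $\ell=0$. It belongs to the symmetric representation $S=(q)$, and its energy is
\begin{equation}
E_S(q)=q\Delta_\varphi+\binom q2v_0+\binom q3w ,
\label{ES}
\end{equation}
where $w={\cal O}(M^{-2})$ is a three-body coupling.

Let $|i\rangle$ have line $i$ in $\ell=1$, and $|ii\rangle$ have it in $\ell=2$. Each set of states contains $S$ and the hook $H=(q-1,1)$ once. Take a two- or three-line term of (\ref{cluster}), subtract its value at level zero, and project it on either set. The result has one eigenvalue $x$ on the symmetric combination of its lines, and another, $y$, on the orthogonal combinations. Its diagonal elements are $[x+(k-1)y]/k$ and its off-diagonal elements are $(x-y)/k$. Summing over all pairs or triples gives
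\begin{equation}
\begin{array}{c|cc}
 & S & H\\ \hline
k=2\ & (q-1)\,x & \frac12(q-2)\,x+\frac12q\,y\\[3pt]
k=3\ & \binom{q-1}2\,x\quad & \frac13\binom{q-2}2\,x+\frac13q(q-2)\,y
\end{array}
\label{count}
\end{equation}

At level one the symmetric state is the descendant $P|0\rangle$, so $x=0$ for each $k$. For $k=2$ we have $y=v_1-v_0$. For $k=3$ we write $y=m_1$. The spin-1 hook primary then has energy
\begin{equation}
E_H(q)=E_S(q)+1+\tfrac12q(v_1-v_0)+\tfrac13q(q-2)m_1 .
\label{EH}
\end{equation}

\subsection{A sum rule at level two}

Let $|ij\rangle$ have lines $i$ and $j$ in $\ell=1$, coupled to total spin 0 or 2. For either spin, these states contain $S$, $H$ and the box $B=(q-2,2)$ once each. The other level-two states are the $|ii\rangle$ for spin 2, and for spin 0 the single state $|\sigma\rangle$, which is $|0\rangle$ with a $\sigma$ quantum added. They contain no $B$. The $B$ states are therefore eigenstates of ${\cal H}$, and at $q=4$ they are the operators (\ref{op}).

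Project ${\cal H}$ on the states $|ij\rangle$. A matrix element between disjoint pairs changes four lines, so it vanishes through order $1/M^2$. By permutation symmetry, the projected matrix is then a combination of the identity and of the matrix which connects pairs sharing one line. The latter has eigenvalues $2(q-2)$, $q-4$ and $-2$ on $S$, $H$ and $B$. Hence the three expectation values obey
\begin{equation}
E_B=\langle{\cal H}\rangle_H+\frac{q-2}{q}\Big(\langle{\cal H}\rangle_H-\langle{\cal H}\rangle_S\Big)+{\cal O}(M^{-3}).
\label{sumrule}
\end{equation}

We measure the terms on the right from the energies of the descendants at this level:
$\langle{\cal H}\rangle_S=E_S+2+b_S$ and $\langle{\cal H}\rangle_H=E_H+1+b_H$. Using (\ref{EH}),
\begin{align}
E_B&=E_S+2+(q-1)(v_1-v_0)+\tfrac23(q-1)(q-2)m_1+{\cal W},\label{EB}\\
{\cal W}&=b_S+\frac{2(q-1)}{q}\,(b_H-b_S).\label{W}
\end{align}
Only ${\cal W}$ depends on the spin.

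\section{Conformal descendants}
\label{desc}

In the representations $S$ and $H$ there are at most two level-two states of given spin: the pair state, and a state built from $|\sigma\rangle$ or $|ii\rangle$. Subtract the energy of the descendant from ${\cal H}$, and let $b$ and $a$ be the diagonal elements of the resulting $2\times2$ matrix in these two states. The descendant is a null vector of this matrix. If its components on the two states are $\beta$ and $\alpha$ respectively, then
\begin{equation}
b=a\,\frac{|\alpha|^2}{|\beta|^2}.
\label{null}
\end{equation}
The other eigenvalue, $a+b$, belongs to a primary. Since $a={\cal O}(1/M)$, we need the ratio in (\ref{null}) only through order $1/M$.

\subsection{Spin zero}

There is only one hook state. It is the divergence of the spin-1 primary, so $b_H=0$.

In $S$ the descendant is $P^2|0\rangle$. For a scalar primary of dimension $\Delta$ its squared norm is $\Delta(\Delta-\delta)$, up to a fixed factor. At $M=\infty$ only the pair component is present, so $|\beta|^2=q(q-1)\delta^2$. For $q=1$ only $|\sigma\rangle$ is present, and the squared norm is $\delta\eta/2$. To leading order the amplitude for creating $\sigma$ is a sum over the lines, so $|\alpha|^2=q^2\delta\eta/2$.

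To order $1/M$, $a_S$ is the sum of the self-energy $\theta$ of the $\sigma$ quantum and its interaction with each of the $q$ lines. It is linear in $q$. It vanishes at $q=1$, where $|\sigma\rangle$ is itself the descendant. Thus $a_S=(1-q)\theta$, and
\begin{equation}
b_S=-\frac{q\,\theta\eta}{2\delta},\qquad {\cal W}=(q-2)\frac{\theta\eta}{2\delta}\qquad\text{(spin 0)}.
\label{W0}
\end{equation}

\subsection{Spin two}

We take every orbital to have maximal angular momentum $J$ in one plane. Let $P$ be the component that raises $J$, normalized by $[P^\dagger,P]={\cal H}+J$. On a single line, $P$ has matrix elements $\sqrt{\Delta_\varphi}$ from $\ell=0$ to 1, and $\kappa=\sqrt{2\Delta_\varphi+2}$ from $\ell=1$ to 2. Labeling two-line states by $|\ell_1,\ell_2\rangle$, the two-line term acts as
\begin{equation}
P_{12}|0,0\rangle=p_0\big(|1,0\rangle+|0,1\rangle\big),\qquad
P_{12}|1,0\rangle=p_1|2,0\rangle+p_2|0,2\rangle+p_3|1,1\rangle .
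\end{equation}
The coefficients are ${\cal O}(1/M)$ and may be taken real. We are still free to rotate $|1,1\rangle$ into $|2,0\rangle+|0,2\rangle$ through an angle of order $1/M$. The exponential of this rotation, summed over pairs, preserves the form (\ref{cluster}). We use it to set $p_3=p_0$.

The algebra fixes the squared norms of $P$ acting on three normalized two-line states: $\Delta_T$ on $|0,0\rangle$, $2\Delta_T+2$ on the symmetric level-one state, and $2\Delta_\varphi+2+v_1$ on the antisymmetric one. To order $1/M$ these conditions give
\begin{equation}
4\sqrt{\Delta_\varphi}\,p_0=v_0,\qquad 2\kappa(p_1+p_2)=v_0,\qquad 2\kappa(p_1-p_2)=v_1 .
\end{equation}
For $q$ lines we now have
\begin{equation}
P\sum_if_i|i\rangle=\sum_i\Big\{[\kappa+(q-1)p_1]f_i+p_2\sum_{j\ne i}f_j\Big\}|ii\rangle
+\big[\sqrt{\Delta_\varphi}+(q-1)p_0\big]\sum_{i<j}(f_i+f_j)|ij\rangle .
\end{equation}
Take $f_i$ constant for $S$, and $\sum_if_i=0$ for $H$. With $\tau=\Delta_T+(q-2)v_0$, we find
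\begin{equation}
\left.\frac{|\alpha|^2}{|\beta|^2}\right|_S=\frac{\tau+2}{(q-1)\tau},\qquad
\left.\frac{|\alpha|^2}{|\beta|^2}\right|_H=\frac{2\tau+4+q(v_1-v_0)}{(q-2)\tau}.
\label{ratios}
\end{equation}

Next we apply (\ref{count}) to the states $|ii\rangle$. For $k=2$ write $x=\lambda$; here $y=v_1-v_0$, because the antisymmetric state descends from the current. For $k=3$ write $x=\lambda'$ and $y=m_2$. Then
\begin{equation}
a_S=(q-1)\left[\lambda+\frac{q-2}2\lambda'\right],\qquad
a_H=(q-2)\left[\frac\lambda2+\frac{q-3}6\lambda'+\frac q3(m_2-m_1)\right].
\label{aa}
\end{equation}
At $q=2$ the primary is the spin-2 bilinear, so $a_S+b_S=v_2-v_0$. This fixes
\begin{equation}
\lambda=(v_2-v_0)\frac{\Delta_T}{2\Delta_T+2}=-\frac{2\delta v}{(\delta+1)(\delta+2)}+{\cal O}(M^{-2}).
\label{lambda}
\end{equation}

Combining (\ref{null}), (\ref{ratios}) and (\ref{aa}), and expanding to order $1/M^2$, we obtain
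\begin{equation}
b_S=(v_2-v_0)\frac{\Delta_T+2}{2\Delta_T+2}+(q-2)X,\qquad b_H-b_S=qY,
\end{equation}
with
\begin{align}
X&=\frac{\delta+1}{\delta}\,\frac{\lambda'}2-\frac{\lambda v}{2\delta^2},\label{X}\\
Y&=\frac{\delta+1}\delta\left[\frac23(m_2-m_1)-\frac{\lambda'}6\right]+\frac{\lambda(v_1-v_0)}{4\delta}.\label{Y}
\end{align}
Define $C_1$ and $C_2$ by $X+Y=C_1v^2$ and $X+2Y=C_2v^2$. Then (\ref{W}) becomes
\begin{equation}
{\cal W}=(v_2-v_0)\frac{\Delta_T+2}{2\Delta_T+2}+(qC_2-2C_1)v^2\qquad\text{(spin 2)}.
\label{W2}
\end{equation}
Four numbers remain to be found: $w$, $m_1$, $C_1$ and $C_2$.

\section{Three-body couplings}
\label{three}

The three-body couplings multiply the highest powers of $q$ at order $1/M^2$. They can therefore be read off from the limit $M\to\infty$ at fixed $q/M$, where the integral over $\sigma$ is given by a saddle point~\cite{AOR,GH}.

Put $q_0$ quanta of one flavor in the lowest orbital, and $q_1$ quanta of a second flavor in the orbital $\ell=J=1$. Their density is time independent, and the energy is the stationary value, over static $\sigma$, of
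\begin{equation}
{\cal E}[\sigma]=\frac M2\sum_n\omega_n[\sigma]+q_0\,\omega_0[\sigma]+q_1\,\omega_1[\sigma].
\label{func}
\end{equation}
The $\omega_n^2$ are the eigenvalues of $-\nabla^2+\delta^2+\sigma$ on the sphere. The sum is defined by continuation in $D$, which places the theory at its critical point. We use the variable $\zeta=q_0v$.

\subsection{Uniform condensate}

For $q_1=0$ the saddle point is a constant $\sigma=s$, and $\omega_\ell^2=(\ell+\delta)^2+s$. The condition $\partial{\cal E}/\partial s=0$, evaluated in Appendix~\ref{sums}, gives $s=2\delta\zeta+2r\zeta^2+\dots$. Therefore
\begin{equation}
\omega_\ell=\ell+\delta+\frac{\delta\zeta}{\ell+\delta}+c_\ell\zeta^2+\dots,\qquad
c_\ell=\frac r{\ell+\delta}-\frac{\delta^2}{2(\ell+\delta)^3}.
\label{omega}
\end{equation}

In this limit $dE_S/dq=\omega_0$. Replacing one quantum of the condensate by one of another flavor in orbital $\ell\ge1$ produces the hook primary of spin $\ell$, and costs $\omega_\ell-\omega_0$. For $\ell=1$ its energy is (\ref{EH}); for $\ell=2$ it is $E_H+1+a_H+b_H$. The terms linear in $\zeta$ reproduce the known values of $v_0$, $v_1$ and $\lambda$. The terms quadratic in $\zeta$ give
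\begin{equation}
w=2c_0v^2,\qquad m_1=3(c_1-c_0)v^2,\qquad
\frac{\lambda'}6+\frac{m_2-m_1}3=(c_2-c_1)v^2 .
\label{match}
\end{equation}
The value of $w$ is known~\cite{DM,GH}; at $D=3$ it is $32(\pi^2-12)/\pi^4M^2$.

The last combination in (\ref{match}) is the one that occurs in the sum of (\ref{X}) and (\ref{Y}). Using (\ref{lambda}) and $v_1-v_0=-2v/(\delta+1)$,
\begin{equation}
C_1=\frac{2(\delta+1)}\delta(c_2-c_1)+\frac{2\delta+1}{\delta(\delta+1)^2(\delta+2)},
\end{equation}
which is (\ref{C1}).

\subsection{Interaction of two $\ell=1$ quanta}

The condensate with two quanta of the second flavor in $\ell=J=1$ is the spin-2 box state. Their interaction energy is
\begin{equation}
U=E_B(q_0+2)-2E_H(q_0+1)+E_S(q_0).
\end{equation}
By (\ref{ES}), (\ref{EH}), (\ref{EB}) and (\ref{W2}), the term in $U$ of order $q_0/M^2$ is
\begin{equation}
q_0\left(w+\tfrac23m_1+C_2v^2\right)=q_0v^2\,(2c_1+C_2).
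\label{Ucl}
\end{equation}

At fixed $\zeta$, the leading term of $U$ is the exchange of one $\sigma$ at zero frequency, which is $\partial^2{\cal E}/\partial q_1^2$ evaluated on the stationary solution at $q_1=0$. The density of the orbital, normalized to unit mean, is $\frac D2(n_1^2+n_2^2)$, where $n$ is the position on the sphere. It is the sum of 1 and an $L=2$ harmonic of mean square $\delta/(\delta+2)$.

Add to $\sigma=s$ a harmonic of degree $L$ and root-mean-square amplitude $h$. The first two terms of (\ref{func}) change by $-\chi_Lh^2/2$. The frequency $\omega_1$ changes by the average of the perturbation over the orbital, divided by $2\omega_1$. Making the total stationary gives
\begin{equation}
U=\frac1{4\omega_1^2}\left[\frac1{\chi_0}+\frac\delta{\delta+2}\,\frac1{\chi_2}\right].
\label{U}
\end{equation}
The response functions are computed in Appendix~\ref{sums}. To first order in $\zeta$,
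\begin{align}
\chi_0&=\frac1{4\delta^2v}\left[1-\frac{2r+1}\delta\,\zeta\right],\label{chi0}\\
\chi_2&=\frac1{4v}\left[1-\frac{2\delta r+1-\delta^2+2\delta^3}{\delta(2\delta+1)}\,\zeta+\frac\zeta{\delta(\delta+1)}\right].\label{chi2}
\end{align}
Inserting these and $\omega_1^2=(\delta+1)^2+2\delta\zeta$ in (\ref{U}), we find
\begin{equation}
\frac Uv=\frac\delta{\delta+2}+\frac{\delta\,\zeta}{(\delta+1)(\delta+2)(2\delta+1)}
\left[2(2\delta+3)r+\frac{2\delta^2+4\delta+1}{(\delta+1)^2}\right].
\end{equation}
The first term agrees with Section~\ref{desc}, which gives $U=v+\lambda(\delta+1)/\delta$ at order $1/M$. Equating the second term with (\ref{Ucl}) yields (\ref{C2}).

\subsection{The exponents}

Equations (\ref{EB}), (\ref{W0}), (\ref{W2}) and (\ref{match}) now determine both box dimensions for every $q\ge4$. Setting $q=4$ and $v_1=-\eta$,
\begin{equation}
E_B-D=2\delta+3v_0-\eta+(12c_1-4c_0)v^2+{\cal W}.
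\end{equation}
Since $12c_1-4c_0=F_1$, this establishes (\ref{phi1}) and (\ref{phi2}).

At $D=3$ we insert the input (\ref{in3}), written in terms of $u=4/3\pi^2N$. Then $3v_0-\eta=8u+\frac83u^2$, and
\begin{align}
\phi_1&=1+8u+\left(\tfrac83-8+32\right)u^2=1+8u+\tfrac{80}3u^2,\\
\phi_2&=1+\left(8-\tfrac{12}5\right)u+\left(\tfrac83-\tfrac{72}{125}+\tfrac{2808}{125}\right)u^2
=1+\tfrac{28}5u+\tfrac{9208}{375}u^2 .
\end{align}
These are the expansions (\ref{main}). Their first-order terms are those of CSS.

\section{Comparison with other expansions}
\label{checks}

None of the results compared with below was used in the derivation.

\subsection{Near four dimensions}

For $D=4-\epsilon$, Eq.~(13) of Ref.~\cite{HHKR} gives
\begin{equation}
\phi_1=2-\epsilon+2g-\frac{7M+44}{18}g^2+\left[\frac{1516+346M-11M^2}{216}+\frac{4M+20}9\zeta_3\right]g^3+\dots,
\end{equation}
where $\zeta_3=1.202\ldots$ is Ap\'ery's constant. The fixed-point coupling is~\cite{MSS}
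$g=3\epsilon/(M+8)+(27\epsilon^2-\frac{99}8\epsilon^3)/M^2+{\cal O}(M^{-3},\epsilon^4)$.
The coefficient of $1/M^2$ in $\phi_1$ is therefore
\begin{equation}
-48\epsilon+88\epsilon^2+\left(12\zeta_3-\tfrac{23}2\right)\epsilon^3 .
\label{threeloop}
\end{equation}
The four terms of (\ref{phi1}) contribute to this coefficient as follows:
\begin{equation}
\begin{aligned}
3v_0:&\ \ -48\epsilon+84\epsilon^2-\tfrac{15}2\epsilon^3, &\qquad -\eta:&\ \ 7\epsilon^2-\tfrac{43}4\epsilon^3,\\
\theta\eta/\delta:&\ \ -3\epsilon^3, & F_1v^2:&\ \ -3\epsilon^2+\left(12\zeta_3+\tfrac{39}4\right)\epsilon^3 .
\end{aligned}
\end{equation}
Their sum is (\ref{threeloop}). This tests both the three-body term and the mixing with $|\sigma\rangle$.

\subsection{Near two dimensions}

For $D=2+\epsilon$ we have $F_1\to6$ and $F_2\to2$. With the input (\ref{in2}),
\begin{equation}
\phi_1=\epsilon+\frac{2\epsilon+\epsilon^2}M+\frac{4\epsilon+4\epsilon^2}{M^2},\qquad
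\phi_2=\epsilon+\frac{\epsilon+\frac54\epsilon^2}M+\frac{2\epsilon+\frac{15}4\epsilon^2}{M^2}.
\label{twoplus}
\end{equation}
The first of these can be compared with the two-loop flow of the target metric~\cite{Friedan}, $\dot G_{ij}=\epsilon G_{ij}-R_{ij}-\frac12R_{iklm}R_j{}^{klm}$. The fixed sphere has curvature $K$, with $(M-2)K(1+K)=\epsilon$. A small stiffness anisotropy splits the Ricci eigenvalues by $MK(\rho_\parallel-\rho_\perp)/\rho_\perp$, and the two-loop term multiplies this splitting by $1+2K$. So
\begin{equation}
\phi_1=MK(1+2K)=\frac{M\epsilon}{M-2}+\frac{M\epsilon^2}{(M-2)^2},
\end{equation}
in agreement with (\ref{twoplus}).

The expansion of $\phi_2$ has the same structure, with numerators linear in $M$. Equation (\ref{twoplus}) fixes these numerators:
\begin{equation}
\phi_2=(M-1)\left[\frac\epsilon{M-2}+\frac{5\epsilon^2}{4(M-2)^2}\right].
\end{equation}
The factor $M-1$ is a consistency check. On the unit target sphere, $-\nabla^2$ and contraction with the curvature have eigenvalues $2(M-1)$ and $-1$ on the anisotropy tensor, and $0$ and $M-2$ on the metric. These coincide at $M=1$, where the spin-2 operator should thus have the dimension $D$ of the stress tensor.

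\subsection{The quadrupole mode of the condensate}

The spin-2 sector is overdetermined. Equation (\ref{X}), with $X=(2C_1-C_2)v^2$, fixes $\lambda'$. By (\ref{aa}), the symmetric spin-2 primary then lies above the condensate by $\Omega=2+q\lambda+q^2\lambda'/2$ at large $q$, that is
\begin{equation}
\Omega=2-\frac{2\delta\zeta}{(\delta+1)(\delta+2)}
+\frac{\delta\,\zeta^2}{\delta+1}\left[2C_1-C_2-\frac1{\delta(\delta+1)(\delta+2)}\right].
\label{Omega}
\end{equation}
This must be the frequency of the $L=2$ sound mode, which can be found independently from the dynamic response. The predicted coefficient of $\zeta^2$ is $73/108$ as $D\to4$, and $3892/3375-\pi^2/10$ at $D=3$. Both values are confirmed in Appendix~\ref{phonon}.

\section{Application to the triangular antiferromagnet}
\label{applic}

Numerically, (\ref{main}) reads
\begin{equation}
\phi_1=1+\frac{1.081}N+\frac{0.487}{N^2},\qquad \phi_2=1+\frac{0.757}N+\frac{0.448}{N^2}.
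\end{equation}
Both new terms are positive, so they add to the stability of the $O(2N)$ fixed point. The inequality $\phi_2<\phi_1$ is preserved, and the velocity anisotropy is the slower of the two terms in (\ref{cross}).

The triangular antiferromagnet has $N=2$, and what follows is an extrapolation without controlled errors. The truncated series gives $\phi_1=1.66$ and $\phi_2=1.49$. These values are probably too large, since the series already overestimates the pair energy: it gives $v_0=0.203$, while the Monte Carlo exponents of the $O(4)$ model~\cite{HV} give $v_0=0.1495$, along with $\eta=0.0360$ and $\theta=-0.333$.

Equations (\ref{phi1}) and (\ref{phi2}) allow us to use these measured values instead, with $v$ replaced by $v_0$. We can test this procedure on dimensions that are known. For $O(4)$, (\ref{ES}) gives $E_S(3)=1.979$ and $E_S(4)=2.874$, to be compared with $1.9768(10)$ and $2.875(5)$~\cite{HV}. For $O(3)$, with $\Delta_\varphi=0.51894$ and $\Delta_T=1.20954$, (\ref{EH}) gives $E_H(3)=2.784$ and $E_H(4)=3.715$. The bootstrap values tabulated in Ref.~\cite{HHKR} are $2.7703(2)$ and $3.713(9)$.

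For the crossover exponents the same procedure gives
\begin{equation}
\phi_1\approx1.47,\qquad \phi_2\approx1.35\qquad(N=2).
\end{equation}
Here we have taken $-\eta<v_2<0$; over this range $\phi_2$ varies only from 1.33 to 1.36. The tests above suggest an accuracy of a few hundredths. We do not claim that this is more precise than a resummation of the five-loop series~\cite{HKR}, of which it is independent. Since $\rho_\perp\propto\xi_J^{-1}$, the relative difference of the two velocities should vanish at the transition roughly as $\rho_\perp^{1.35}$.

\section{Conclusions}

We have computed, to order $1/N^2$ and for all $2<D<4$, the two exponents that govern the emergence of $O(2N)$ symmetry and of a single velocity at the disordering transition of a non-collinear antiferromagnet. The results are (\ref{phi1}) and (\ref{phi2}), and (\ref{main}) in the physical dimension.

The calculation relied on the absence of four-body forces at this order, which relates the anisotropy operators to simpler states through (\ref{sumrule}). Conformal symmetry and the response of a condensate then supplied the remaining matrix elements. The same steps gave the dimensions of the lowest $(q-1,1)$ and $(q-2,2)$ operators for every $q$. At order $1/N^3$ the sum rule acquires a four-body term, and loop corrections to the saddle point are needed; we have not computed these.

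\appendix

\section{One- and two-body input}
\label{input}

Let $\mu=D/2$, $u=v(1-\delta)/(1+\delta)$, $j=\ell+\delta$ and $f_\ell=-\mu(\mu-1)/[j(j-1)]$. The pair energies are~\cite{DM,MSS}
\begin{align}
v_\ell=uf_\ell+u^2f_\ell\bigg\{&-\frac{1+f_\ell}2\left(\frac1j+\frac1{j-1}\right)+\frac{\mu^2-\mu+1}{2\mu(\mu-1)}f_\ell+\frac{\mu(\mu-1)}2I_\ell\nonumber\\
&-\frac{2(\mu-1)(2\mu-1)}{\mu-2}\big[\psi(j)-\psi(\mu-1)\big]\nonumber\\
&+\frac{2\mu^2-3\mu+2}{\mu-2}\Psi+\frac{\mu^3-4\mu^2+2\mu+2}{(\mu-1)(\mu-2)^2}\bigg\}.
\end{align}
Here $\Psi=\psi(1)+\psi(\mu-1)-\psi(2-\mu)-\psi(2\mu-2)$, and $I_\ell=\int_0^1\!\int_0^1dx\,dy\,(xy)^{\mu-3}(x+y-1)^\ell$ is defined by continuation in $\mu$. This is Eq.~(3.8) of Ref.~\cite{MSS}. The first term in braces carries the sign it has in their Eq.~(3.14), which is the sign that reproduces their $D=3$ values. In addition, $\eta=-v_1$, and to leading order $\theta=-2v\delta(2\delta+1)/(\delta+1)$~\cite{MSS}.

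At $D=3$, $u=8/3\pi^2M$ and
\begin{equation}
\eta=u-\tfrac83u^2,\qquad v_0=3u+{\cal O}(u^3),\qquad \eta+v_2=\tfrac45u-\tfrac{696}{125}u^2,\qquad \theta=-4u .
\label{in3}
\end{equation}
At $D=2+\epsilon$, through order $\epsilon^2$,
\begin{equation}
\eta=\frac{\epsilon-\epsilon^2}M+\frac{2\epsilon-3\epsilon^2}{M^2},\quad
v_0=\frac\epsilon M+\frac{2\epsilon-\epsilon^2}{M^2},\quad
v_2=-\frac{\epsilon^2}{4M}-\frac{5\epsilon^2}{4M^2},\quad \theta=-\frac{\epsilon^2}M .
\label{in2}
\end{equation}

\section{Sums on the sphere}
\label{sums}

The harmonics of degree $k$ have multiplicity $d_k=x\,n_k/\delta$, where $x=k+\delta$ and $n_k=\Gamma(k+2\delta)/[k!\,\Gamma(2\delta)]$. Since $\sum_kn_kt^k=(1-t)^{-2\delta}$, continuation in $\delta$ gives $\sum n_k=0$ and
\begin{equation}
\sum_k\frac{n_k}{x+y}=\frac{\Gamma(\delta+y)\Gamma(1-2\delta)}{\Gamma(1-\delta+y)} .
\end{equation}
The part odd in $y$ is a sum that converges for $0<\delta<1$:
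\begin{equation}
G(y)\equiv\sum_k\frac{n_k}{x^2-y^2}=\frac{\sin\pi y}{2y}\,\frac{\Gamma(\delta+y)\Gamma(\delta-y)}{\Gamma(2\delta)\sin\pi\delta}.
\label{G}
\end{equation}
Write $G_0=G(0)=2/(M\delta v)$ and $R=\psi'(\delta)-\psi'(1)$, so that $3\delta^2R=2(r+1)$. Expanding about $y=0$ and $y=1$,
\begin{equation}
\sum\frac{n_k}{x^2}=G_0,\quad \sum\frac{n_k}{x^4}=G_0R,\quad \sum\frac{n_k}{x^2-1}=0,\quad \sum\frac{n_k}{(x^2-1)^2}=\frac{\delta\,G_0}{2(1-\delta)} .
\label{four}
\end{equation}

The saddle-point equation is $\frac M2\sum d_k/\omega_k+q_0/\omega_0=0$. By (\ref{four}) it becomes
\begin{equation}
s\left(1-\tfrac34Rs+\dots\right)=2\delta\zeta\left(1-\frac s{2\delta^2}+\dots\right),
\end{equation}
whose solution is $s=2\delta\zeta+2r\zeta^2+\dots$.

Second-order perturbation theory in (\ref{func}) gives
\begin{equation}
\chi_0=\Pi_0+\frac{q_0}{4\omega_0^3},\qquad \chi_2=\Pi_2+\frac{q_0}{4(\delta+1)\omega_0},\qquad
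\Pi_L=\frac M4\sum_{k,k'}\frac{d_k\,t^L_{kk'}}{\omega_k\omega_{k'}(\omega_k+\omega_{k'})} .
\label{Pi}
\end{equation}
Here $t^L_{kk'}$ is the coefficient of $\hat C_{k'}$ in the product $\hat C_L\hat C_k$ of Gegenbauer polynomials of index $\delta$, each normalized to 1 at argument 1. For $L=0$,
\begin{equation}
\Pi_0=\frac M8\sum_k\frac{d_k}{\omega_k^3}=\frac1{4\delta^2v}\left(1-\tfrac32Rs+\dots\right),
\end{equation}
and (\ref{chi0}) follows.

For $L=2$ the recurrence relation of the polynomials gives
\begin{equation}
t_{k,k\pm2}=\frac{\delta+1}{2\delta+1}\,\frac{(x\pm\delta)(x\pm\delta\pm1)}{2x(x\pm1)},\qquad
t_{kk}=\frac\delta{2\delta+1}\,\frac{x^2-\delta^2}{x^2-1}.
\end{equation}
In the terms with $k'\ne k$ we write the energy factor as $(\omega_k^{-1}-\omega_{k'}^{-1})/(x'^2-x^2)$ and use the symmetry of $d_kt_{kk'}$. The boundary term in this regrouping vanishes for $\delta<1$. The result is
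\begin{equation}
\Pi_2=\frac M4\sum_kd_k\left[\frac{t_{kk}}{2\omega_k^3}+\frac{2T_k}{\omega_k}\right],
\end{equation}
\begin{equation}
T_k=\frac{t_{k,k+2}}{4(x+1)}-\frac{t_{k,k-2}}{4(x-1)}
=\frac{\delta+1}{4(2\delta+1)}\left[\frac{2\delta-1}{x^2-1}+\frac{2\delta(1-\delta)}{(x^2-1)^2}\right].
\end{equation}
Partial fractions and (\ref{four}) now give
\begin{equation}
\begin{aligned}
\sum n_k\frac{t_{kk}}{x^2}&=\frac{\delta^3G_0}{2\delta+1}, &\qquad
\sum n_kT_k&=\frac{\delta^2(\delta+1)G_0}{4(2\delta+1)},\\
\sum n_k\frac{t_{kk}}{x^4}&=\frac{\delta(\delta^2R-1+\delta^2)G_0}{2\delta+1}, &
\sum n_k\frac{T_k}{x^2}&=\frac{(\delta+1)(1-\delta^2)G_0}{4(2\delta+1)} .
\end{aligned}
\end{equation}
Hence
\begin{equation}
\Pi_2=\frac1{4v}\left[1-\frac{3\delta^3R+(1-\delta^2)(1-2\delta)}{2\delta^2(2\delta+1)}\,s+\dots\right],
\end{equation}
which with $s=2\delta\zeta$ yields (\ref{chi2}).

\section{Frequency of the quadrupole mode}
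\label{phonon}

As $D\to4$ the sound mode is known in closed form~\cite{BCMR}. For $L=2$,
\begin{equation}
\Omega^2=7+3\omega_0^2-\sqrt{32\omega_0^2+(3\omega_0^2-1)^2}.
\end{equation}
With $\omega_0=1+\zeta-\frac32\zeta^2$ from (\ref{omega}), this gives $\Omega=2-\frac13\zeta+\frac{73}{108}\zeta^2$, as in (\ref{Omega}).

In general the mode is a zero of the dynamic response:
\begin{equation}
\Pi_2(\Omega)+\frac{q_0}{2\omega_0}\left[\frac1{\omega_2^2-(\omega_0+\Omega)^2}+\frac1{\omega_2^2-(\omega_0-\Omega)^2}\right]=0 .
\label{mode}
\end{equation}
Here $\Pi_2(\Omega)$ is given by (\ref{Pi}), with $1/(\omega_k+\omega_{k'})$ replaced by $(\omega_k+\omega_{k'})/[(\omega_k+\omega_{k'})^2-\Omega^2]$.

At $s=0$ this is the transform of a conformal two-point function,
\begin{equation}
\Pi_2(\Omega)=\frac1{4\delta^2v\,\Gamma(\delta)^2}\prod_\pm\frac{\Gamma(\delta+1\pm\Omega/2)}{\Gamma(2\pm\Omega/2)} .
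\end{equation}
At $D=3$ and $\Omega=2$ we thus have $\Pi_2=3\pi^2M/64$ and $\partial_\Omega\ln\Pi_2=7/12$. The derivative with respect to $s$ at the same point is a sum over $x=\frac12,\frac32,\dots$, which can be done with (\ref{G}):
\begin{equation}
\partial_s\Pi_2=-\frac M{32}\sum_x\frac{x^2-\frac14}{(x^2-1)^2}\left[\frac{3x^2-1}{x^2(x^2-1)}+\frac{9(x^2+1)}{(x^2-1)^2}\right]=-\frac{9\pi^4M}{1024}.
\end{equation}
So $\partial_s\ln\Pi_2=-3\pi^2/16$. Solving (\ref{mode}) by iteration,
\begin{equation}
\Omega=\omega_2-\omega_0+\frac8{15}\zeta\left[1+\left(\frac{3\pi^2}{16}-\frac{607}{225}\right)\zeta\right]
=2-\frac4{15}\zeta+\left(\frac{3892}{3375}-\frac{\pi^2}{10}\right)\zeta^2,
\end{equation}
again as in (\ref{Omega}).

\end{document}
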